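\documentclass[a4paper,10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{Set Membership Identification of Unstable Linear Systems:\\
Consistency Threshold and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For linear systems driven by bounded disturbances and observed along one trajectory of length $T$, set membership identification is analysed with no assumption of stability.
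The classical set of unfalsified models is shown to have a consistency threshold. For disturbances uniform on a cube, its diameter is $O(\log T/T)$ if a steering index of the system is below one. If the index is above one, then for several identical copies of the system a segment of wrong models survives forever with positive probability. For the system matrix $\rho I$ the transition is at $\rho=2$.
A smaller set is proposed, which keeps only those models whose residuals approach the boundary of the disturbance set sufficiently often. Under mild conditions on the disturbance density, its diameter is $O(\log T/T)$ for every system matrix and every convex disturbance set. This rate is optimal up to the logarithm.
The same rate is obtained for a polytopic disturbance set that is unknown.

\medskip\noindent\textbf{keywords:}
Set membership identification, Unstable systems, Bounded disturbances, Finite-sample analysis, Minimax rates
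\end{abstract}

\section{Introduction}

Set membership identification discards every model that can explain the data only with a disturbance outside a given bounded set. The surviving models form an uncertainty set suitable for robust control. When the disturbance bound is tight, this set can shrink in proportion to $1/T$ after $T$ observations, whereas the error of least squares is typically of order $1/\sqrt T$~\cite{Akcay,Zeng}.

Convergence has been studied mainly for regressors that stay bounded. Bai et al.~\cite{Bai} prove convergence under persistent excitation and tight bounds. Lu et al.~\cite{Lu} extend this to parameter sets of fixed complexity and use them in robust adaptive predictive control. Li et al.~\cite{Li} obtain the rate $1/T$, up to logarithms, for linear systems with bounded states and box-shaped disturbance sets. Xu and Li~\cite{Xu} treat general convex sets. However their rates depend on the probability of small pieces of the boundary region, and are slower than $1/T$ for curved sets. Zeng et al.~\cite{Zeng} prove a minimax lower bound of order $1/T$, assuming a stable system and a box, and leave more general disturbance sets for future work. Bilinear and analytic nonlinear models are considered in~\cite{Yi,Musavi}. To our knowledge, none of these analyses permits exponentially growing states.

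For unstable systems even consistency is delicate. The finite-sample bounds for least squares in~\cite{Faradonbeh,Sarkar} require the system to be \emph{regular}, meaning that every eigenvalue outside the unit circle has geometric multiplicity one. Without regularity, least squares can be inconsistent~\cite{Nielsen,Phillips,Sarkar}, and two identical unstable channels are enough to cause this. Phillips and Magdalinos~\cite{Phillips} give an instrumental variable remedy for a common explosive root. Zeng et al.~\cite{Zeng}, citing the consistency analysis of Hespanhol and Aswani~\cite{Hespanhol}, regard set membership estimation as free of this defect. Two questions therefore arise. Is the membership set consistent for every linear system? Can the rate $1/T$ be attained for every linear system, by this or any other estimator?

In this paper we show that the first answer is no and that the second, up to one logarithm, is yes.
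For uniform disturbances on a cube we define an index $\beta(A)$, which measures the input needed to steer the system from a face of the cube to the origin. The membership set converges at rate $\log T/T$ if $\beta(A)<1$ (Theorem~\ref{thm:below}). If $\beta(A)>1$, it fails to converge for a system made of identical copies of $A$ (Theorem~\ref{thm:above}).
We then construct a subset of the membership set whose diameter is $O(\log T/T)$ uniformly over any bounded set of system matrices (Theorem~\ref{thm:tight}). The constant involves no stability margin, eigenvalue separation or Jordan structure, and the disturbance set may be curved. If the disturbance set is a polytope, it need not be known (Theorem~\ref{thm:unknown}).

The starting point is the argument of Lu et al.~\cite{Lu}, which builds on~\cite{Bai}. Time is divided into windows, and a wrong model is falsified in a window if the regressor is exciting and the disturbance falls near a suitable part of the boundary. For an unstable system the resulting bound for a fixed model does not control the whole set, because a surviving model can be tuned to disturbances that occur later. We therefore move the disturbance towards the boundary, and cancel the effect on the state before the window ends. We also use tightness of the bound as a test that a model must pass. The counting step in Lemma~\ref{lem:one} is in the spirit of the double sampling argument of learning theory~\cite{Blumer}. Extreme innovations have been used to accelerate the estimation of stationary autoregressions~\cite{Feigin}, and non-Gaussian innovations to identify noncausal ones~\cite{Breidt}.

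Section~\ref{sec:problem} states the assumptions and Section~\ref{sec:estimators} defines the estimators. Section~\ref{sec:shifts} develops the perturbation argument, which Section~\ref{sec:convergence} applies to each estimator. Examples are given in Section~\ref{sec:examples}.

\textit{Notation:}
We write $[a]_i$ for the $i$th entry of a vector, $e_i$ for the $i$th coordinate vector, and $[s]_+=\max\{s,0\}$. The Euclidean and spectral norms are $\|\cdot\|$. The maximum norm and its induced matrix norm are $\|\cdot\|_\infty$. Euclidean distance to a set is $\dist$, and $|S|$ is the cardinality of $S$. An $\eta$-net of a set is a subset that comes within distance $\eta$ of each of its points. Logarithms are natural.

\section{Problem formulation and preliminaries}\label{sec:problem}

The states $x_0,\dots,x_T\in\RR^n$ of the system
\begin{equation}\label{eq:system}
x_{t+1}=A^\ast x_t+w_t
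\end{equation}
are observed, and $A^\ast$ is to be estimated. The initial state is arbitrary. If it is random, we take it to be independent of the disturbances and condition on it.

\begin{assumption}[Disturbance density]\label{ass:density}
The disturbances are independent and have a common density $f$, which vanishes outside a compact set $\W$ of diameter $d$. For some $L>0$ and all $h\in\RR^n$,
\[
\int [f(w)-f(w+h)]_+\,dw\le L\|h\| .
\]
\end{assumption}

\begin{assumption}[Parameter bound]\label{ass:bound}
$\|A^\ast\|\le M$ for some $M\ge1$. We write $\mu=(1+M)(1+M^3)$.
\end{assumption}

\begin{assumption}[Tight disturbance set]\label{ass:tight}
There exist $p>0$ and $\kappa\in(0,1]$ such that, for all unit vectors $u$ and all $\epsilon\in(0,d]$,
\[
\Pr\{\dist(w_t+\epsilon u,\W)\ge\kappa\epsilon\}\ge p\epsilon .
\]
\end{assumption}

The disturbances need not have zero mean or known covariance. Assumptions~\ref{ass:density} and~\ref{ass:tight} together imply
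\begin{equation}\label{eq:pL}
p\le L,\qquad pd\le1 ,
\end{equation}
since $p\epsilon\le\Pr\{w_t+\epsilon u\notin\W\}\le\min\{L\epsilon,1\}$. They cover uniform and truncated Gaussian distributions on any convex body, as the following lemma shows.

\begin{lemma}\label{lem:convex}
Let $\W$ be compact and convex and contain a ball of radius $r$. If $f\ge\nu/\vol\W$ on $\W$ for some $\nu>0$, then Assumption~\ref{ass:tight} holds with $p=\nu/(2d)$ and $\kappa=r/(4nd)$. Assumption~\ref{ass:density} holds if $f$ is Lipschitz on $\W$, and it holds with $L=n/r$ if $f$ is uniform.
\end{lemma}

\begin{proof}
Translate the centre of the ball to the origin. A line parallel to $u$ that meets $\W$ in a segment of length $c\le d$ meets $(\W+\epsilon u)\setminus\W$ in length $\min\{c,\epsilon\}\ge c\epsilon/d$. Hence this set has volume at least $(\epsilon/d)\vol\W$. Points within distance $\kappa\epsilon$ of $\W$ lie in $(1+\kappa\epsilon/r)\W$, whose volume exceeds that of $\W$ by at most $(e^{\epsilon/(4d)}-1)\vol\W\le(\epsilon/(2d))\vol\W$. Subtracting gives the first claim.

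For $\|h\|\le r$, convexity gives $(1-\|h\|/r)\W\subseteq\W\cap(\W-h)$. Thus $\vol(\W\setminus(\W-h))\le(n\|h\|/r)\vol\W$, and this is trivially true for $\|h\|>r$. The remaining claims follow by splitting the integral in Assumption~\ref{ass:density} between $\W\cap(\W-h)$ and $\W\setminus(\W-h)$.
\end{proof}

Three standard facts are used below.
\begin{enumerate}
\item[(F1)] A ball of radius $r$ in an $m$-dimensional normed space contains at most $(1+2r/\eta)^m$ points that are pairwise at least $\eta$ apart. Each of its subsets therefore has an $\eta$-net of at most this size.
\item[(F2)] $K$ hyperplanes divide $\RR^m$ into at most $(K+1)^m$ open cells.
\item[(F3)] A binomial variable with mean at least $\lambda$ is below $\lambda/2$ with probability at most $e^{-\lambda/8}$.
\end{enumerate}

\section{Parameter set estimation}\label{sec:estimators}

\subsection{Classical and tight parameter sets}

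\textit{Classical set:}~
The set of unfalsified matrices is
\begin{equation}\label{eq:classical}
\Theta_T=\{A\in\RR^{n\times n}: x_{t+1}-Ax_t\in\W\ \text{ for all } 0\le t<T\}.
\end{equation}

\textit{Tight set:}~
Let $K=\lfloor T/4\rfloor$ and $r_k(A)=x_{4k+2}-Ax_{4k+1}$ for $0\le k<K$. Let $\mathcal U$ be a $(\kappa/4)$-net of the unit sphere with $|\mathcal U|\le(1+8/\kappa)^n$. For an integer $j\geq1$ and a scalar $\epsilon>0$, define $\Theta_T^\sharp$ as the set of $A\in\Theta_T$ such that $\|A\|\le M$ and
\begin{equation}\label{eq:tightset}
\bigl|\{k:\dist(r_k(A)+\epsilon u,\W)\ge\kappa\epsilon\}\bigr|\ge3j\qquad\forall u\in\mathcal U .
\end{equation}
A model in $\Theta_T^\sharp$ keeps its residuals inside $\W$, but in every direction of the net it leaves $3j$ of them close to the boundary.

\subsection{Unknown disturbance set}

If $\W$ is unknown, its faces are sought together with the dynamics. Call $(g,\theta)\in\RR^n\times\RR^n$ a \emph{sharp pair} if $\|g\|=1$ and there exists $b\in\RR$ such that
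\begin{equation}\label{eq:sharp}
g^\top x_{4k+2}-\theta^\top x_{4k+1}\le b\quad\text{for all }0\le k<K,
\qquad
\bigl|\{k:g^\top x_{4k+2}-\theta^\top x_{4k+1}>b-\epsilon\}\bigr|\ge3j .
\end{equation}
With $\mathcal P$ denoting the set of sharp pairs, the estimate is
\begin{equation}\label{eq:Ahat}
\hat A_T\in\argmin_{A}\ \sup_{(g,\theta)\in\mathcal P}\|A^\top g-\theta\| ,
\end{equation}
and $\hat A_T=0$ if $\mathcal P$ is empty or there is no minimizer.

\subsection{Proposed algorithm}

\textbf{Before the experiment:}
\begin{enumerate}
\item Choose a failure probability $\delta\in(0,1)$.
\item Set $j$ and $\epsilon$ as in Theorem~\ref{thm:tight} if $\W$ is known, and as in Theorem~\ref{thm:unknown} otherwise.
\end{enumerate}
\textbf{After the experiment:}
\begin{enumerate}
\item If $\W$ is known, return the set $\Theta_T^\sharp$, or any one of its points.
\item Otherwise return $\hat A_T$.
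\end{enumerate}

\begin{remark}
Conditions (\ref{eq:tightset}) and (\ref{eq:sharp}) are nonconvex. The results below concern accuracy, and no claim is made that these estimates can be computed in time polynomial in $n$.
\end{remark}

\begin{remark}
A controlled system $x_{t+1}=A^\ast x_t+B^\ast u_t+w_t$, with independent and identically distributed inputs that are independent of the disturbances, has the form (\ref{eq:system}). The state is $(x_t,u_t)$, the disturbance is $(w_t,u_{t+1})$, and the system matrix is $\bigl[\begin{smallmatrix}A^\ast&B^\ast\\0&0\end{smallmatrix}\bigr]$. The results apply whenever the augmented system satisfies their assumptions.
\end{remark}

\section{Local perturbations of a trajectory}\label{sec:shifts}

Fix a window length $\ell\ge3$ and let $K=\lfloor T/\ell\rfloor$. For $0\le k<K$ define
\[
\omega_k=(w_{k\ell},\dots,w_{k\ell+\ell-1}),\qquad z_k=(x_{k\ell+1},x_{k\ell+2}).
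\]
The windows $\omega_k$ are independent, and their common density $F$ is the product of $\ell$ copies of $f$.

\subsection{Neutral shifts}

A vector $v=(v_0,\dots,v_{\ell-1})\in\RR^{n\ell}$ is a \emph{neutral shift} if
\begin{equation}\label{eq:neutral}
\sum_{s=0}^{\ell-1}(A^\ast)^{\ell-1-s}v_s=0 .
\end{equation}
Adding $v$ to $\omega_k$ leaves $x_{(k+1)\ell}$ and all later states unchanged, however unstable the system is. It adds
\[
\zeta(v)=(v_0,\ A^\ast v_0+v_1)
\]
to $z_k$ and does not alter $z_{k'}$ for $k'\ne k$. Window $k$ is called \emph{movable} by $v$ if $F(\omega_k+v)\ge\frac12F(\omega_k)$.

A \emph{test} is a pair $(C,C')$ of disjoint subsets of $\RR^{2n}$. It \emph{separates} an index set $S$ if $z_k\in C'$ for $k\in S$ and $z_k\in C$ for $k\notin S$. A class of tests has \emph{capacity} $Q$ if, whatever the points $z_0,\dots,z_{K-1}$, at most $Q$ different sets are separated by its members. Only the following two classes are needed. For both, the events considered below are projections of Borel sets and hence Lebesgue measurable.

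\begin{lemma}\label{lem:capacity}
(i).~The half-space tests, with $C=\{z:c^\top z\le b\}$ and $C'$ its complement, have capacity $(K+1)^{2n+1}$.\\
(ii).~For $0<\epsilon\le d$, the tests indexed by $A\in\RR^{n\times n}$ with
\[
C=\{(x,x^+):x^+-Ax\in\W\},\qquad
C'=\{(x,x^+):\tfrac12\kappa\epsilon\le\dist(x^+-Ax,\W)\le2\epsilon\}
\]
have capacity $\bigl(1+20d/(\kappa\epsilon)\bigr)^{n^2}$.
\end{lemma}

\begin{proof}
In (i), a small increase of $b$ preserves the separated set and makes every $c^\top z_k-b$ nonzero. The set is then determined by an open cell of $K$ hyperplanes in the space of $(c,b)$, so (F2) applies.

In (ii), choose one matrix for each separated set, and form the array of its $K$ residuals $x^+-Ax$. These arrays lie in an affine space of dimension at most $n^2$. Measure the distance between two arrays by the largest Euclidean distance between corresponding residuals. Arrays for different sets are at least $\kappa\epsilon/2$ apart and at most $d+4\epsilon\le5d$ apart, so (F1) applies.
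\end{proof}

The next lemma says that a model is unlikely to survive if many windows could have been moved so as to falsify it. The model is allowed to depend on the whole trajectory.

\begin{lemma}[One shift]\label{lem:one}
Let Assumption~\ref{ass:density} hold. Fix a neutral shift $v$, a class of tests of capacity $Q$ and an integer $j\ge1$. Let $\mathcal E$ be the event that some test in the class has $z_k\in C$ for all $k$, and has $z_k+\zeta(v)\in C'$ for at least $j$ windows that are movable by $v$. Then $\Pr\{\mathcal E\}\le Q(2/3)^j$.
\end{lemma}

\begin{proof}
Write $\boldsymbol\omega=(\omega_0,\dots,\omega_{K-1})$ and $\mathbf F(\boldsymbol\omega)=\prod_kF(\omega_k)$. For an index set $S$, let $v_S$ equal $v$ in the windows of $S$ and zero in the others. Let $\mathcal C_S$ be the set of $\boldsymbol\omega$ for which some test in the class separates $S$. By the definition of capacity, $\sum_S\Pr\{\mathcal C_S\}\le Q$.

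Let $\boldsymbol\omega\in\mathcal E$, and choose a test and a set $J$ of $j$ windows as in the statement. For every $S\subseteq J$, neutrality implies that this test separates $S$ when the disturbance is $\boldsymbol\omega+v_S$. Movability gives $\mathbf F(\boldsymbol\omega+v_S)\ge2^{-|S|}\mathbf F(\boldsymbol\omega)$. Since $\sum_{S\subseteq J}2^{-|S|}=(3/2)^j$, it follows that for all $\boldsymbol\omega$,
\[
(3/2)^j\,1_{\mathcal E}(\boldsymbol\omega)\,\mathbf F(\boldsymbol\omega)
\le\sum_S1_{\mathcal C_S}(\boldsymbol\omega+v_S)\,\mathbf F(\boldsymbol\omega+v_S),
\]
where the sum is over all index sets. Integrating, and using translation invariance of Lebesgue measure, gives $(3/2)^j\Pr\{\mathcal E\}\le\sum_S\Pr\{\mathcal C_S\}\le Q$.
\end{proof}

\subsection{Pairs of shifts}

A single shift of size $\epsilon$ fails to be movable with probability $O(\epsilon)$. This is also the order of the probability that the true disturbance lies within $\epsilon$ of the boundary, so one shift does not in general distinguish wrong models from the true one. Two shifts that act at different times fail together with a probability of second order.

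\begin{lemma}[Two shifts]\label{lem:two}
Let Assumptions~\ref{ass:density} and~\ref{ass:bound} hold and let $\ell=4$. Fix a class of tests of capacity $Q$, an integer $j\ge1$, and $a,h\in\RR^n$ such that
\begin{equation}\label{eq:size}
20L^2\mu K\|a\|\,\|h\|\le j .
\end{equation}
With probability at least $1-(2Q+1)(2/3)^j$, no test in the class has $z_k\in C$ for all $k$ and also has
\begin{equation}\label{eq:both}
z_k+(0,a)\in C',\qquad z_k+(h,A^\ast h)\in C'
\end{equation}
for $3j$ or more values of $k$.
\end{lemma}

\begin{proof}
The shifts
\[
v=(0,\ a,\ -A^\ast a,\ 0),\qquad v'=\bigl(h,\ 0,\ 0,\ -(A^\ast)^3h\bigr)
\]
are neutral, with $\zeta(v)=(0,a)$ and $\zeta(v')=(h,A^\ast h)$. If a window is not movable by $v$, then $F(\omega_k)<2[F(\omega_k)-F(\omega_k+v)]$. By Assumption~\ref{ass:density} and subadditivity of total variation distance over products, this has probability at most
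\[
2\int[F(\omega)-F(\omega+v)]_+\,d\omega\le2L(1+M)\|a\| .
\]
Likewise a window fails to be movable by $v'$ with probability at most $2L(1+M^3)\|h\|$.

Almost surely $F(\omega_k)>0$. The first event then depends only on $(w_{4k+1},w_{4k+2})$ and the second only on $(w_{4k},w_{4k+3})$, so they are independent. Call a window \emph{blocked} if both occur. This has probability $q\le4L^2\mu\|a\|\|h\|$, and $Kq\le j/5$ by (\ref{eq:size}). Hence the probability of $j$ or more blocked windows is at most
\[
\binom Kj q^j\le(eKq/j)^j\le(2/3)^j .
\]
Suppose that fewer than $j$ windows are blocked. Among any $3j$ windows satisfying (\ref{eq:both}), either $j$ are movable by $v$ or $j$ are movable by $v'$. Applying Lemma~\ref{lem:one} to each shift completes the proof.
\end{proof}

\section{Convergence of the parameter estimates}\label{sec:convergence}

\subsection{Classical parameter set}\label{sec:classical}

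Throughout this subsection the disturbances are independent and uniform on $\W=[-1,1]^n$. For a square matrix $A$, let $\beta_i(A)$ be the infimum of the scalars $\beta$ for which there exist $N\ge1$ and vectors $c_0,\dots,c_N$ satisfying
\begin{equation}\label{eq:steer}
A^Ne_i+\sum_{s=0}^NA^{N-s}c_s=0,\qquad [c_0]_i=0,\qquad\|c_s\|_\infty\le\beta\quad\forall s .
\end{equation}
The \emph{steering index} is $\beta(A)=\max_i\beta_i(A)$. Thus $\beta(A)<1$ means that, from an inner point of each facet of $\W$, the system can be driven to the origin by inputs in the interior of $\W$. Decoupled copies do not affect the index, so $\beta(I\otimes A)=\beta(A)$.

\begin{lemma}\label{lem:dual}
If $0<\beta<\beta_i(A)$, then there exist vectors $y_0,y_1,\dots$ such that
\begin{equation}\label{eq:dual}
y_s^\top=y_{s+1}^\top A,\qquad[y_0]_i=1,\qquad\sum_{s\ge0}\|y_s\|_1\le1+1/\beta,\qquad y_0^\top A\ne0 .
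\end{equation}
Moreover $\beta(A)\le[\,\|A\|_\infty-1]_+$, and $\beta(A)=0$ if $A$ has no eigenvalue outside the closed unit disc.
\end{lemma}

\begin{proof}
For each $N$, the sums $\sum_sA^{N-s}c_s$ allowed in (\ref{eq:steer}) form a compact, convex, symmetric set that does not contain $A^Ne_i$. A separating hyperplane gives a vector $\eta$ such that $y_s^\top=\eta^\top A^{N-s}$ satisfies
\[
[y_0]_i>\beta\Bigl(\sum_{s=0}^N\|y_s\|_1-|[y_0]_i|\Bigr).
\]
Normalize so that $[y_0]_i=1$ and let $N\to\infty$ along a diagonal subsequence. This gives the first three properties in (\ref{eq:dual}).

Each $y_s^\top=y_{s+n}^\top A^n$ lies in the row space of $A^n$, on which right multiplication by $A$ is invertible. Hence $y_0^\top A\ne0$. Also $y_s$ is a nonzero orbit of the inverse map that tends to zero, so $A$ has an eigenvalue of modulus greater than one. In particular $a=\|A\|_\infty>1$. Finally $\|y_s\|_1\ge a^{-s}$, so that $1+1/\beta\ge a/(a-1)$, which is $\beta\le a-1$. These conclusions hold for every $\beta\in(0,\beta(A))$, and the last two claims follow.
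\end{proof}

\begin{theorem}\label{thm:below}
If $\beta(A^\ast)<1$, then there is a constant $c$, depending only on $A^\ast$, such that for all $\delta\in(0,1)$ and $T\ge2$ with $T\ge c\log(T/\delta)$,
\[
\Pr\Bigl\{\sup_{A\in\Theta_T}\|A-A^\ast\|>\frac{c\log(T/\delta)}{T}\Bigr\}\le\delta .
\]
\end{theorem}

\begin{proof}
Choose $\beta<1$ and $N$ such that (\ref{eq:steer}) has a solution for $A^\ast$ and every $i$. A common $N$ exists because solutions can be extended by zeros. Set
\[
\ell=N+2,\qquad\sigma=\frac{1-\beta}{2},\qquad
\gamma=\frac{\sigma}{\max\{1,\|(A^\ast)^{N+1}\|_\infty\}},\qquad p_0=\frac{\sigma^{n\ell-1}}{2} .
\]
Let $Q=(K+1)^{2n+1}$, let $j$ be the least integer with $n\bigl((2n+1)Q+1\bigr)(2/3)^j\le\delta$, and let $\epsilon=4j/(p_0K)$. Then $j=O(\log(T/\delta))$. For large enough $c$, the condition on $T$ ensures $K\ge1$ and $\epsilon\le1$.

Fix $i$ and a corresponding solution $c_0,\dots,c_N$. Consider the $2n+1$ neutral shifts
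\[
v^0=-(2-\epsilon)\,(0,\ e_i+c_0,\ c_1,\dots,c_N),\qquad
v^{l,\pm}=\pm\gamma\,\bigl(e_l,\ 0,\dots,0,\ -(A^\ast)^{N+1}e_l\bigr),\quad1\le l\le n .
\]
Call window $k$ \emph{good} if $[w_{k\ell+1}]_i\ge1-\epsilon$ and every other entry of $\omega_k$ is within $\sigma$ of the corresponding entry of $(0,c_0,\dots,c_N)$. This has probability $p_0\epsilon$.

A good window stays in $\W^\ell$ under each shift, and is therefore movable. To see this, note that $v^0$ takes $[w_{k\ell+1}]_i$ into $[-1,-1+\epsilon]$ and leaves every other entry bounded by $\sigma+(1-\epsilon)\beta\le1$. The shifts $v^{l,\pm}$ do not alter $w_{k\ell+1}$, and leave the entries that they alter bounded by $\beta+2\sigma=1$.

By (F3) there are at least $2j$ good windows, except with probability $e^{-j/2}\le(2/3)^j$. Exclude this exception, and also the event of Lemma~\ref{lem:one} for half-space tests and each of the $2n+1$ shifts. Doing so for every $i$ excludes an event of probability at most $\delta$.

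Now let $A\in\Theta_T$, let $\vartheta^\top$ be the $i$th row of $A^\ast-A$, and suppose that $\gamma\|\vartheta\|_\infty>2\epsilon$. Choose $l$ and a sign so that $\pm\gamma[\vartheta]_l>2\epsilon$. At time $t=k\ell+1$ the $i$th residual is
\[
[x_{t+1}-Ax_t]_i=[w_t]_i+\vartheta^\top x_t\in[-1,1],
\]
and each of these two inequalities defines a half-space containing all $z_k$. Consider a good window.
\begin{itemize}
\item If $\vartheta^\top x_t<-\epsilon$, then after the shift $v^0$ the residual is less than $-1$.
\item If $\vartheta^\top x_t\ge-\epsilon$, then the residual is at least $1-2\epsilon$. The shift $v^{l,\pm}$ adds $\pm\gamma[\vartheta]_l$, and so makes it greater than $1$.
\end{itemize}
One of these cases occurs in at least $j$ good windows, which is an excluded event. Hence every entry of $A-A^\ast$ is at most $2\epsilon/\gamma$ in magnitude, and $\|A-A^\ast\|\le8nj/(p_0\gamma K)$.
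\end{proof}

\begin{theorem}\label{thm:above}
Let $A_0\in\RR^{m\times m}$ satisfy $\beta(A_0)>1$, and let $A^\ast=I_{m+1}\otimes A_0$ and $x_0=0$. Then, with positive probability, $\bigcap_{T\ge1}\Theta_T$ contains a line segment of positive length.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:dual} gives $i$, a scalar $b<1$, and a sequence satisfying (\ref{eq:dual}) for $A_0$ with $\sum_s\|y_s\|_1\le1+b$. Label the independent copies by $a\in\{0,\dots,m\}$ and define
\[
\phi^{(a)}_t=\sum_{s\ge0}y_s^\top A_0^t\,w_s^{(a)} .
\]
We have $y_s^\top A_0^t=y_0^\top A_0^{t-s}$ for $s<t$, and $y_s^\top A_0^t=y_{s-t}^\top$ for $s\ge t$. Therefore
\begin{equation}\label{eq:forward}
y_0^\top A_0\,x_t^{(a)}=\phi_t^{(a)}-\sum_{s\ge0}y_s^\top w_{t+s}^{(a)} .
\end{equation}
By the Cayley--Hamilton theorem, each $\phi_t^{(a)}$ is a linear function, independent of $a$, of $\Phi^{(a)}=(\phi_0^{(a)},\dots,\phi_{m-1}^{(a)})$.

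The vectors $\Phi^{(a)}$ are independent and identically distributed. Their support contains the origin because $(y_s)$ is summable. Let $V\subseteq\RR^m$ be the linear span of this support, and let $\tau=(1-b)/(1+b)$. The support contains a basis of $V$, so $\Phi^{(1)},\dots,\Phi^{(m)}$ span $V$ with positive probability. In that case their linear combinations with coefficients $\|\alpha\|_1\le\tau$ fill a neighbourhood of the origin in $V$. It follows by independence that, with positive probability,
\[
\Phi^{(0)}=\sum_{a=1}^m\alpha_a\Phi^{(a)}\quad\text{for some $\alpha$ with }\|\alpha\|_1\le\tau .
\]
On this event the growing terms in (\ref{eq:forward}) cancel for all $t$, and
\[
\psi_t:=y_0^\top A_0\Bigl(x_t^{(0)}-\sum_{a=1}^m\alpha_ax_t^{(a)}\Bigr)
=-\sum_{s\ge0}y_s^\top\Bigl(w_{t+s}^{(0)}-\sum_{a=1}^m\alpha_aw_{t+s}^{(a)}\Bigr).
\]
The left side is a nonzero linear function of $x_t$, since $y_0^\top A_0\neq0$. For $\lambda\in[0,1]$, subtract $\lambda$ times this function from the row of $A^\ast$ that predicts $[x^{(0)}_{t+1}]_i$. The residual of that row becomes $[w_t^{(0)}]_i+\lambda\psi_t$. Since $[y_0]_i=1$, its magnitude is at most
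\[
(1-\lambda)+\lambda b+\lambda\tau(1+b)=1 .
\]
The other residuals are unchanged, so the modified matrix belongs to every $\Theta_T$.
\end{proof}

\begin{remark}
If $\beta(A_0)<1$, the classical set is consistent for any number of copies of $A_0$. If $\beta(A_0)>1$, it is inconsistent for $m+1$ copies. The index is sharp in this sense. Theorem~\ref{thm:above} makes no assertion about a single copy, and the case $\beta(A_0)=1$ is not decided here.
\end{remark}

\subsection{Tight parameter set}

We now return to general disturbances and show that condition (\ref{eq:tightset}) removes the threshold.

\begin{theorem}\label{thm:tight}
Let Assumptions~\ref{ass:density}, \ref{ass:bound} and~\ref{ass:tight} hold. For $K=\lfloor T/4\rfloor\geq1$ and $\delta\in(0,1)$ set
\[
j=\bigl\lceil8n^2\log(17K/\kappa)+3\log(4/\delta)\bigr\rceil,\qquad\epsilon=\frac{6j}{pK},
\]
and assume that $\epsilon\le d$. Then, with probability at least $1-\delta$,
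\[
A^\ast\in\Theta_T^\sharp\qquad\text{and}\qquad
\sup_{A\in\Theta_T^\sharp}\|A-A^\ast\|\le R:=720\,\mu\,\frac{L^2}{p^2}\,\frac jK .
\]
\end{theorem}

\begin{proof}
Let $\Lambda=17K/\kappa$, so that $|\mathcal U|\le\Lambda^n$. Since $r_k(A^\ast)=w_{4k+1}$, each count in (\ref{eq:tightset}) at $A=A^\ast$ is binomial with mean at least $p\epsilon K=6j$. By (F3), $A^\ast\in\Theta_T^\sharp$ except with probability $\Lambda^ne^{-3j/4}\le\Lambda^n(2/3)^j$.

From (\ref{eq:pL}) we have $M/R\le K$ and $d/\epsilon\le K/6$. By (F1), the ball of radius $\epsilon/R$ about the origin therefore has a $\kappa\epsilon/(8M)$-net $\mathcal H$ with
\[
|\mathcal H|\le\bigl(1+16M/(\kappa R)\bigr)^n\le\Lambda^n ,
\]
and the tests of Lemma~\ref{lem:capacity}(ii) have capacity at most $\Lambda^{n^2}$. For $u\in\mathcal U$ and $h\in\mathcal H$, the pair $(a,h)=(\epsilon u,h)$ satisfies (\ref{eq:size}), because $20L^2\mu K\epsilon^2/R=j$. Apply Lemma~\ref{lem:two} to all these pairs. The total failure probability, including that of $A^\ast\notin\Theta_T^\sharp$, is at most
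\[
\bigl[\Lambda^n+\Lambda^{2n}(2\Lambda^{n^2}+1)\bigr](2/3)^j\le4\Lambda^{3n^2}e^{-2j/5}\le\delta .
\]

Outside this event, suppose that $A\in\Theta_T^\sharp$ and that $\Delta=A^\ast-A$ has norm $s>R$. Note that $s\le2M$. Take unit vectors $y,y'$ with $\Delta y=sy'$, and choose $h\in\mathcal H$ and $u\in\mathcal U$ such that
\[
\|h-\epsilon y/s\|\le\kappa\epsilon/(8M),\qquad\|u-y'\|\le\kappa/4 .
\]
Then $\|\Delta h-\epsilon u\|\le\kappa\epsilon/2$.

For the test indexed by $A$, every $z_k$ lies in $C$. The points $z_k+(0,\epsilon u)$ and $z_k+(h,A^\ast h)$ have residuals $r_k(A)+\epsilon u$ and $r_k(A)+\Delta h$ respectively. Both residuals are within $2\epsilon$ of $\W$. For each of the $3j$ or more indices counted in (\ref{eq:tightset}), both are also at distance at least $\kappa\epsilon/2$ from $\W$. Thus (\ref{eq:both}) holds for these indices, which contradicts Lemma~\ref{lem:two}.
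\end{proof}

\begin{corollary}\label{cor:tight}
Under Assumptions~\ref{ass:density}, \ref{ass:bound} and~\ref{ass:tight}, and with $\delta=T^{-2}$, almost surely $\Theta_T^\sharp$ contains $A^\ast$ for all large $T$ and has diameter $O(\log T/T)$.
\end{corollary}

\begin{proof}
The condition $\epsilon\le d$ holds for large $T$ and the failure probabilities are summable, so the Borel--Cantelli lemma applies.
\end{proof}

Only the logarithm can be removed from this rate. The following bound is the total variation argument of Zeng et al.~\cite{Zeng}, restated under Assumption~\ref{ass:density}.

\begin{proposition}\label{prop:lower}
Let Assumption~\ref{ass:density} hold, let $x_0=0$, and set $\bar w=\max_{w\in\W}\|w\|$ and $\tau=1/(2L\bar wT)$. For every estimator there is $A^\ast\in\{0,\tau I\}$ for which the error is at least $\tau/2$ with probability at least $1/4$.
\end{proposition}

\begin{proof}
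Couple the two trajectories step by step. While they agree, their common state has norm at most $\bar w$, so the distributions of the next states differ by at most $L\tau\bar w$ in total variation. The trajectories therefore agree up to time $T$ with probability at least $1/2$. On that event the common estimate is at distance at least $\tau/2$ from one of the two matrices.
\end{proof}

\subsection{Unknown disturbance bounds}

The estimator (\ref{eq:Ahat}) uses none of $\W$, $L$ and $M$. We replace Assumption~\ref{ass:tight} by the following condition, which holds if $\W$ is a polytope with nonempty interior and $f$ is bounded away from zero on $\W$.

\begin{assumption}[Flat faces]\label{ass:faces}
There exist linearly independent unit vectors $g_1,\dots,g_n$ and scalars $\pi_1,\dots,\pi_n$, all unknown, and $p,\epsilon_0>0$, such that $g_i^\top w\le\pi_i$ on $\W$ and
\[
\Pr\{g_i^\top w_t>\pi_i-\epsilon\}\ge p\epsilon\qquad\forall\epsilon\in(0,\epsilon_0],\quad 1\le i\le n .
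\]
\end{assumption}

\begin{theorem}\label{thm:unknown}
Let Assumptions~\ref{ass:density}, \ref{ass:bound} and~\ref{ass:faces} hold. For $K=\lfloor T/4\rfloor\geq1$ and $\delta\in(0,1)$ set
\[
j=\bigl\lceil\tfrac52\bigl((2n+1)\log(5K+5)+\log(1/\delta)\bigr)\bigr\rceil ,
\]
and let $6j/(pK)\le\epsilon\le\epsilon_0$. Then, with probability at least $1-\delta$,
\[
\max_i\|g_i^\top(\hat A_T-A^\ast)\|\le R:=80\,\mu L^2K\epsilon^2/j .
\]
In particular $R=2880\,\mu\,(L/p)^2j/K$ if $\epsilon=6j/(pK)$.
\end{theorem}

\begin{proof}
By (F3), the $n$ pairs $(g_i,A^{\ast\top}g_i)$ are sharp, with $b=\pi_i$, except with probability $n(2/3)^j$.

Let $\mathcal N$ be a $\frac12$-net of the unit sphere with $|\mathcal N|\le5^n$. For each $c\in\RR^n$ some $u\in\mathcal N$ satisfies $c^\top u\ge\|c\|/2$. For $u,u'\in\mathcal N$, the vectors $a=2\epsilon u$ and $h=(2\epsilon/R)u'$ satisfy (\ref{eq:size}). Apply Lemma~\ref{lem:two} to all these pairs, with half-space tests and $Q=(K+1)^{2n+1}$. The total failure probability is at most
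\[
\bigl[n+25^n(2Q+1)\bigr](2/3)^j\le(5K+5)^{2n+1}e^{-2j/5}\le\delta .
\]

Outside this event, suppose that a sharp pair has $\|A^{\ast\top}g-\theta\|>R$. Choose $u,u'\in\mathcal N$ with $g^\top u\ge1/2$ and $(A^{\ast\top}g-\theta)^\top u'\ge R/2$. By (\ref{eq:sharp}), every $z_k$ lies in the half-space $g^\top x^+-\theta^\top x\le b$. Adding either $(0,a)$ or $(h,A^\ast h)$ to $z_k$ increases $g^\top x^+-\theta^\top x$ by at least $\epsilon$. Hence (\ref{eq:both}) holds for the $3j$ or more indices counted in (\ref{eq:sharp}), which contradicts Lemma~\ref{lem:two}.

The objective in (\ref{eq:Ahat}) is therefore at most $R$ at $A=A^\ast$. It is lower semicontinuous, and it is at least $\max_i\|g_i^\top(A-A^\ast)\|$ because the pairs $(g_i,A^{\ast\top}g_i)$ are sharp. Thus a minimizer exists, and every minimizer satisfies the stated bound.
\end{proof}

\begin{corollary}\label{cor:unknown}
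Let Assumptions~\ref{ass:density}, \ref{ass:bound} and~\ref{ass:faces} hold and let $\delta=T^{-2}$. If $\epsilon=6j/(pK)$, then $\|\hat A_T-A^\ast\|=O(\log T/T)$ almost surely. If $\epsilon=(\log T)^2/T$, which uses no information about the system or the disturbances, then $\|\hat A_T-A^\ast\|=O((\log T)^3/T)$ almost surely.
\end{corollary}

\begin{proof}
Both choices are admissible in Theorem~\ref{thm:unknown} for large $T$. The claims follow from the Borel--Cantelli lemma and the linear independence of $g_1,\dots,g_n$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Two identical unstable channels}

Let $A^\ast=\rho I_2$ with $\rho>1$, let $x_0=0$, and let the disturbances be uniform on $[-1,1]^2$. Condition (\ref{eq:steer}) is solvable exactly when $\rho^N\le\beta(1+\rho+\dots+\rho^{N-1})$, so the steering index is $\rho-1$. For $\rho<2$ the classical set converges at rate $\log T/T$ by Theorem~\ref{thm:below}, although the system is irregular.

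For $\rho>2$, the proof of Theorem~\ref{thm:above} applies with $y_s=\rho^{-s}$ and $\tau=1-2/\rho$. Let $\xi=\sum_{s\ge0}\rho^{-s}w_s$ and $\alpha=[\xi]_1/[\xi]_2$. Whenever $|\alpha|\le1-2/\rho$, the matrices
\[
\begin{bmatrix}(1-\lambda)\rho&\lambda\rho\alpha\\0&\rho\end{bmatrix},\qquad\lambda\in[0,1],
\]
are never falsified. The data then fail to exclude a model that has a zero eigenvalue. The probability of this event, or of its counterpart with the channels exchanged, tends to one as $\rho\to\infty$.

On the other hand, each \emph{fixed} $A\ne A^\ast$ is falsified almost surely. This is because $x_t-\rho^{t-1}\xi$ is bounded and $(A^\ast-A)\xi\ne0$ almost surely. Thus elimination of each fixed wrong model does not imply convergence of the set when regressors are unbounded. The estimates $\Theta_T^\sharp$ and $\hat A_T$ converge at rate $\log T/T$ for every $\rho$, by Corollaries~\ref{cor:tight} and~\ref{cor:unknown}.

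\subsection{Dependence on dimension}

For the uniform distribution on a convex body that contains a ball of radius $r$, Lemma~\ref{lem:convex} gives $L/p=2nd/r$. The bound of Theorem~\ref{thm:tight} is then at most a universal constant times
\[
M^4n^2(d/r)^2\,\frac{n^2\log(nTd/r)+\log(1/\delta)}{T}.
\]
The exponent of $T$ does not depend on the dimension or on the curvature of the boundary.

For the uniform distribution on $[-1,1]^n$ we can take $L=\sqrt n/2$, $p=1/2$ and $g_i=e_i$. Theorem~\ref{thm:unknown} then bounds the error in each row of $\hat A_T$ by a universal constant times $M^4n\bigl(n\log T+\log(1/\delta)\bigr)/T$.

\section{Conclusions}

The classical membership set is not consistent for all linear systems, even if the disturbance bound is known exactly. For uniform disturbances on a cube, a steering index separates convergence at rate $\log T/T$ from failure for replicated systems. Requiring a model to reproduce the tightness of the bound restores this rate for every system matrix, for curved as well as polytopic disturbance sets, and for polytopes that are unknown.

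Several questions remain open. The upper and lower bounds differ by a factor $\log T$, and their dependence on $n$ and $M$ has not been matched. The threshold for the classical set has been located only for the uniform distribution on a cube, and the case of index one is undecided. Finally, it is not known to us whether the rate can be attained for all systems by an algorithm whose running time is polynomial in the dimension.

\end{document}
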